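\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\cc}{\mathbb C}
\newcommand{\cyc}{\mathfrak c}
\newcommand{\CC}{\mathfrak C}
\newcommand{\EE}{\mathfrak E}
\newcommand{\KK}{\mathfrak K}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\ob}{\mathit{ob}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\spec}{Spec}

\title{Behrend's Theorem via Two Derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
We give a short proof of Behrend's theorem, which expresses the virtual
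count of a symmetric obstruction theory as a weighted Euler
characteristic. The proof uses no almost closed 1-forms, no symplectic
geometry and no global embedding. It also shows that symmetry is not
needed: it is enough that the virtual dimension is zero and that the
obstruction sheaf maps onto the sheaf of differentials.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

\subsubsection*{Behrend's theorem}

Let $X$ be a scheme or a Deligne-Mumford stack over $\cc$, with a perfect
obstruction theory $E\to L_X$ and obstruction sheaf $\ob=h^1(E^\vee)$. The
theory is \emph{symmetric} if it comes with an isomorphism
$\theta:E\to E^\vee[1]$ such that $\theta^\vee[1]=\theta$. Moduli spaces of
stable sheaves on Calabi-Yau threefolds are the main examples.
Behrend~\cite[Theorem~4.18]{Beh} proved that in the symmetric case, for
proper $X$,
\begin{equation}\label{main}
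\int_{[X]^\vir}1=\chi(X,\nu_X)\,,
\end{equation}
where the constructible function $\nu_X$ depends on $X$ alone. He assumes
that $X$ is an embeddable scheme, or else a quasi-projective stack which is
smooth, a global finite quotient, or a gerbe over a scheme. Maulik and
Treumann~\cite{MT} extended the result to all proper quasi-projective
stacks; see Jiang~\cite{Jpro} for more general ones.

An isomorphism $E\cong E^\vee[1]$ gives $\rk E=-\rk E$ and
$\ob\cong h^0(E)\cong\Omega_X$. So every symmetric obstruction theory
satisfies the following condition:
\begin{equation}\label{hyp}
\text{$\rk E=0$, and there is an epimorphism $\sigma:\ob\to\Omega_X$.}
\tag{$\ast$}
\end{equation}
We prove~(\ref{main}) assuming only~(\ref{hyp}), for all proper schemes and
all proper quasi-projective stacks. The underlying formula for the class
$[X]^\vir$ is proved for every Deligne-Mumford stack
(Theorem~\ref{final}).

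\subsubsection*{Two derivations}

The virtual class is the intersection of the intrinsic normal cone $\CC$
with the zero section of a vector bundle stack $\EE$. Consider a component
of $\CC$, with support $V\subset X$. Everything follows from one fact: at
its generic point, this component is killed by
$\ob\to\Omega_X\to\Omega_V$. By a dimension count the component is then
generically the entire kernel, and so its contribution to $[X]^\vir$ is the
top Chern class of the Nash cotangent bundle of $V$. MacPherson's
theorem~\cite{Mac} converts the degree of this class into an Euler
characteristic.

To prove the fact, we thicken the generic point to a point with values in
$K[u]/(u^m)$. Differentiating with respect to $u$ shows that its class in
$\ob$ is annihilated by $u^{m-1}$. Differentiating the coefficients maps
$\Omega_X$ to a free $K[u]/(u^m)$-module. In a free module, an element
annihilated by $u^{m-1}$ vanishes at $u=0$.

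\subsubsection*{Relation with earlier work}

Behrend embeds $X$ in a smooth $M$, constructs a cone in $\Omega_M$, and
uses global resolutions to show that it computes $[X]^\vir$. He then proves
that symmetric obstruction theories come locally from almost closed
1-forms, that the cone of such a form is Lagrangian (as suggested by
Thomas), and that conic Lagrangians are conormal varieties. The later
treatments known to us, such as~\cite{MT} and~\cite{Jsemi}, rest on these
steps. One cannot bypass them by writing $X$ locally as a critical locus,
because of an example of Pandharipande and Thomas~\cite{PT}. Here they are
all replaced by Lemma~\ref{key} and the dimension count. We use no result
of~\cite{Beh}. As in that paper, MacPherson's theorem, which does not
involve obstruction theories, is quoted.

Several of the ideas are borrowed. Testing the cone on arcs over a field
$K$ and computing in $\Omega_{K/\cc}$ is the method
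of~\cite[Section~4.2]{Beh}. Proposition~\ref{nash} is the classical
calculation of Mather classes from conormal varieties (\cite{Ken},
\cite[Proposition~4.6]{Beh}), carried out in $\EE$. Differentiating along
the arc is the device behind the $T^1$-lifting theorem of Ran and
Kawamata~\cite{Ran,Kaw}. The closest relative of Lemma~\ref{key} is the
cone reduction of Kiem and Li~\cite{KL} for cosections
$\ob\to\mathcal O_X$; see also Qu~\cite{Qu}. The passage from schemes to
stacks in Proposition~\ref{index} follows Ohmoto~\cite{Ohm}, and uses the
approximations of Totaro and Edidin-Graham~\cite{EG}. What we have not
found elsewhere is that cone reduction, applied to cosections defined only
on a truncated arc, determines the components of $\CC$ without any use of
symmetry.

\subsubsection*{Conventions}

Schemes and stacks are of finite type over $\cc$, and derivations and
differentials are relative to $\cc$. A \emph{prime cycle} is an integral
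closed substack. We write $Z_\ast$ for cycles, $\Con$ for constructible
functions and $A_\ast$ for the Chow groups of~\cite[Theorem~2.1.12]{Kr}.
These have Chern classes, excision, and compatible flat pullbacks and
projective pushforwards. Pullback from a Deligne-Mumford stack to a vector
bundle stack over it is an isomorphism. We usually omit pullbacks of
bundles from the notation.

Following~\cite{Krq}, a separated Deligne-Mumford stack $X$ is
\emph{quasi-projective} if its coarse space $\overline X$ is
quasi-projective and $X=[Y/GL_n]$ for a quasi-projective scheme $Y$ with a
linear action. Such a stack receives a finite surjective morphism from a
scheme~\cite{KV}.

\section{Invariants of cycles}

\subsection{The Mather class and the function $\nu_X$}

Let $V$ be a prime cycle of dimension $p$ on a Deligne-Mumford stack $X$,
with smooth locus $V^\circ$. Its Nash blowup $\mu:\widetilde V\to V$ is the
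closure of $V^\circ$ in the Grassmannian of rank $p$ quotients of
$\Omega_V$. The morphism $\mu$ is projective, and an isomorphism over
$V^\circ$. Let $\mu^\ast\Omega_V\to Q$ be the universal quotient. The
\emph{Mather class} and the \emph{local Euler obstruction} of $V$ are
$$c^M(V)=\mu_\ast\big(c(Q^\vee)\cap[\widetilde V]\big)\,,\qquad
\Eu(V)(P)=\int c(Q^\vee)\cap s\big(\mu^{-1}(P),\widetilde V\big)\,,$$
the second being computed on a scheme \'etale over $X$. Both extend linearly
to $Z_\ast(X)$. The part of $c^M(V)$ in $A_0(X)$ is
\begin{equation}\label{mather}
c^M_0(V)=(-1)^p\mu_\ast\big(c_p(Q)\cap[\widetilde V]\big)\,.
\end{equation}
The map $\Eu$ is an isomorphism $Z_\ast(X)\to\Con(X)$ and commutes with
smooth pullback \cite{Mac,GS,Ken}. We put $c_\ast=c^M\circ\Eu^{-1}$.

\begin{defn}[Behrend]\label{nu}
Let $\cyc_X$ be the cycle on $X$ such that, for every \'etale $U\to X$ and
every closed immersion of $U$ into a smooth scheme $M$,
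$$\cyc_X|_U=\sum_{C'}(-1)^{\dim\pi(C')}\mult(C')\,\pi(C')\,.$$
Here $C'$ runs over the irreducible components of the normal cone
$\pi:C_{U/M}\to U$, and $\mult(C')$ is the coefficient of $C'$ in
$[C_{U/M}]$. Set $\nu_X=\Eu(\cyc_X)$.
\end{defn}

There is at most one such cycle. Under~(\ref{hyp}), its existence will be a
by-product of Proposition~\ref{comp}.

\subsection{MacPherson's theorem}

For a constructible function $\alpha$ on a scheme $X$, let
$\chi(X,\alpha)=\sum_r r\,\chi\{\alpha=r\}$, with $\chi$ the compactly
supported Euler characteristic. On a quasi-projective stack, let
$$\chi(X,\alpha)=\chi\big(\overline X,\,P\mapsto\alpha(P)/\#\Aut(P)\big)\,.$$
This agrees with the orbifold Euler characteristic used in~\cite{Beh}, as
both are additive and they agree on quotients by finite groups. For a
representable morphism $f:Z\to X$ and $\beta\in\Con(Z)$, let
$(f_\ast\beta)(P)=\chi(Z\times_{X,P}\spec\cc,\beta)$. This operation
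commutes with base change, and for schemes it preserves weighted Euler
characteristics.

\begin{thm}[MacPherson]\label{mac}
If $f$ is a proper morphism of separated schemes, then
$c_\ast f_\ast=f_\ast c_\ast$.
\end{thm}

This is proved in~\cite{Mac}. For the algebraic form stated here,
see~\cite{GS}, \cite{Ken} and~\cite[Example~19.1.7]{Ful}.

\begin{prop}\label{index}
Let $X$ be a proper scheme or a proper quasi-projective stack. Then
$\int_Xc_\ast\alpha=\chi(X,\alpha)$ for all $\alpha\in\Con(X)$.
\end{prop}

\begin{proof}
If $X$ is a scheme, apply Theorem~\ref{mac} to $X\to\spec\cc$. The rest of
the proof is needed only for stacks, and uses rational coefficients.

Write $X=[Y/GL_n]$ and choose a finite surjection $f:Z\to X$ from a scheme.
We first show that $c_\ast f_\ast=f_\ast c_\ast$. Let $N=n+\dim X$. The
representation of $GL_n$ on $n\times N$ matrices defines a vector bundle
$F$ on $X$. Let $X'\subset F$ be the open locus of matrices of rank $n$,
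with projection $g:X'\to X$. Then $X'$ is a separated scheme, being a
Zariski locally trivial $Y$-bundle over a Grassmannian. Its complement in
$F$ has dimension $\dim X+nN-(N-n+1)<nN$, so $g^\ast$ is injective on
$A_\ast(X)$, by excision.

The morphism $g$ is smooth with irreducible fibres and relative tangent
bundle $F$. Hence, for a prime cycle $V$, the Nash blowup of $g^{-1}V$ is
$\widetilde V\times_XX'$, and its universal quotient is an extension of
$F^\vee$ by $Q$. As $\Eu$ commutes with $g^\ast$, we get
$c_\ast g^\ast=c(F)\cap g^\ast c_\ast$. The same holds for the projection
$h:Z\times_XX'\to Z$. Theorem~\ref{mac} applies to the other projection
$f':Z\times_XX'\to X'$, so
$$c(F)\cap g^\ast c_\ast f_\ast\beta
=c_\ast f'_\ast h^\ast\beta
=f'_\ast c_\ast h^\ast\beta
=c(F)\cap g^\ast f_\ast c_\ast\beta$$
for all $\beta\in\Con(Z)$. Cancelling $c(F)$ and $g^\ast$ proves the claim.

Now take $\beta=f^\ast(\alpha/f_\ast1)$, so that $f_\ast\beta=\alpha$. Each
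point of $Z$ over $P\in\overline X$ occurs $\#\Aut(P)$ times in
$Z\times_{X,P}\spec\cc$, so $\beta$ pushes forward to $\alpha/\#\Aut$ on
$\overline X$. Therefore
$\int_Xc_\ast\alpha=\int_Zc_\ast\beta=\chi(Z,\beta)=\chi(X,\alpha)$.
\end{proof}

\section{Virtual classes and conormal stacks}

Fix a Deligne-Mumford stack $X$ and a perfect obstruction theory
$\phi:E\to L_X$. Thus $E$ is perfect of amplitude $[-1,0]$, the map
$h^0(\phi)$ is bijective and $h^{-1}(\phi)$ is surjective.

\subsection{The virtual class}\label{charts}

By~\cite{BF}, the intrinsic normal cone $\CC$ of $X$ has pure dimension
zero, and $\phi$ embeds it as a closed substack of the vector bundle stack
$\EE=h^1/h^0(E^\vee)$. The projection $\pi:\EE\to X$ has relative dimension
$-\rk E$. With $0^!=(\pi^\ast)^{-1}$, the virtual class is
$[X]^\vir=0^![\CC]$.

We can cover $X$ by \emph{charts}. By this we mean \'etale morphisms
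$U=\spec A/I\to X$, with $M=\spec A$ an affine space, over which the
truncation of $\phi$ is given by a map of complexes
$$(\phi_1,\phi_0):[E_1\to E_0]\longrightarrow
[I/I^2\xrightarrow{\ d\ }\Omega_M|_U]$$
with $E_0$ and $E_1$ free. On a chart,
$$\CC|_U=\big[C_{U/M}\big/T_M|_U\big]\,,\quad
\EE|_U=[E_1^\vee/E_0^\vee]\,,\quad
\ob|_U=\cok(E_0^\vee\to E_1^\vee)\,.$$

Let $B$ be an $A/I$-algebra. A $B$-valued point of $C_{U/M}$ over $U$
determines a linear map $a:I/I^2\to B$, and its image in $\EE$ is
represented by $a\circ\phi_1\in E_1^\vee\otimes B$. For any linear map $a$,
let $[a]$ be the class of $a\circ\phi_1$ in $\ob\otimes B$. The map
\begin{equation}\label{class}
\Hom(I/I^2,B)\longrightarrow\ob\otimes B\,,\qquad a\longmapsto[a]\,,
\end{equation}
is $B$-linear and natural in $B$. It \emph{kills the restriction to $I$ of
every derivation $A\to B$}. Indeed, such a restriction factors through $d$,
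so its composite with $\phi_1$ factors through $E_1\to E_0$.

\subsection{Conormal stacks}

Assume~(\ref{hyp}). Suppose that $T\to X$ is a morphism and that
$\ob|_T\to F$ is an epimorphism onto a vector bundle. It induces a smooth
morphism $\EE|_T\to F$. The \emph{kernel} of this morphism, meaning the
preimage of the zero section, is locally $[\ker(E_1^\vee\to F)/E_0^\vee]$.
So it is a vector bundle stack over $T$ of relative dimension $-\rk F$, and
it is integral if $T$ is.

\begin{defn}
Let $V$ be a prime cycle on $X$. The \textbf{conormal stack} $\Lambda_V$ is
the closure in $\EE$ of the kernel of the morphism
$\EE|_{V^\circ}\to\Omega_{V^\circ}$ induced by
$\ob\xrightarrow{\sigma}\Omega_X\to\Omega_V$.
\end{defn}

Thus $\Lambda_V$ is integral, of dimension $\dim V-\dim V=0$.

\begin{prop}\label{nash}
We have $0^![\Lambda_V]=(-1)^{\dim V}c_0^M(V)$.
\end{prop}

\begin{proof}
Let $p=\dim V$, and let $\rho$ and $\tilde\pi$ be the projections of
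$\EE\times_X\widetilde V$ to $\EE$ and $\widetilde V$. The epimorphism
$\mu^\ast\ob\to\mu^\ast\Omega_V\to Q$ induces a smooth morphism
$q:\EE\times_X\widetilde V\to Q$, with integral kernel $\KK$. The class of
the zero section in $A_\ast(Q)$ is the pullback of
$c_p(Q)\cap[\widetilde V]$. Applying $q^\ast$ gives
$$[\KK]=\tilde\pi^\ast\big(c_p(Q)\cap[\widetilde V]\big)\,.$$
The projective morphism $\rho$ maps $\KK$ onto $\Lambda_V$, isomorphically
over $V^\circ$. Hence
$$[\Lambda_V]=\rho_\ast[\KK]
=\pi^\ast\mu_\ast\big(c_p(Q)\cap[\widetilde V]\big)\,,$$
and we conclude by~(\ref{mather}).
\end{proof}

\section{The components of the intrinsic normal cone}

\subsection{The lemma of the two derivations}

In this lemma $E$ may have any rank, and $\sigma:\ob\to\Omega_X$ may be any
homomorphism.

\begin{lem}\label{key}
Let $U\subset M$ be a chart and $\xi$ a point of the scheme $C_{U/M}$, not
necessarily closed. Let $W\subset U$ be the closure of its image, with the
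reduced structure. Then the class $[\xi]\in\ob\otimes k(\xi)$ is killed by
$$\ob\otimes k(\xi)\xrightarrow{\ \sigma\ }\Omega_U\otimes k(\xi)
\longrightarrow\Omega_W\otimes k(\xi)\,.$$
\end{lem}

\begin{proof}
Let $R=A[t,I/t]\subset A[t,t^{-1}]$ be the ring of the deformation to the
normal cone. It is a noetherian domain, and $C_{U/M}=\spec R/tR$, with
$f/t$ corresponding to the class of $f\in I$ in $I/I^2$. So $\xi$ is a
prime ideal $\mathfrak p\subset R$ containing $t$. Choose a discrete
valuation ring in the fraction field of $R$ which dominates
$R_{\mathfrak p}$, and complete it. By Cohen's structure theorem we obtain
a field $K$ and an inclusion of $\cc$-algebras $R\subset K[[u]]$ with
$R\cap(u)=\mathfrak p$. Let $m\geq1$ be the order of the power series $t$,
and put
$$B=K[[u]]/(t)=K[u]/(u^m)\,.$$
The map $R/tR\to B$ is a $B$-valued point of $C_{U/M}$ which reduces to
$\xi$ modulo $u$. Its linear map $a:I/I^2\to B$ is $a(f)=f/t$.

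\emph{The first derivation.} Write $h'=dh/du$. Then $h\mapsto h'\bmod t$ is
a derivation $A\to B$. For $f\in I$ we have
$$f'=t'\cdot(f/t)+t\cdot(f/t)'\equiv t'\,a(f)\pmod t\,.$$
So $t'a$ is the restriction of a derivation, and is killed
by~(\ref{class}). In characteristic zero, $t'$ is a unit times $u^{m-1}$.
Hence
\begin{equation}\label{torsion}
u^{m-1}[a]=0\quad\text{in }\ob\otimes B\,.
\end{equation}

\emph{The second derivation.} The rule
$\sum b_iu^i\mapsto\sum db_i\otimes u^i$, for $b_i\in K$, is a derivation
$B\to\Omega_K\otimes_KB$. Composed with $A/I\to B$, it defines a $B$-linear
map
$$\delta:\Omega_U\otimes B\longrightarrow\Omega_K\otimes_KB\,,$$
whose reduction modulo $u$ is the natural map
$\Omega_U\otimes K\to\Omega_K$. Write
$\delta\sigma[a]=\sum_{i<m}\omega_i\otimes u^i$. Multiplying by $u^{m-1}$
and using~(\ref{torsion}), we find $\omega_0\otimes u^{m-1}=0$. Thus
$\omega_0=0$.

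But $\omega_0$ is the image of $\sigma[\xi]$ under
$$\Omega_U\otimes k(\xi)\longrightarrow\Omega_W\otimes k(\xi)
\subset\Omega_{k(W)}\otimes_{k(W)}K\longrightarrow\Omega_K\,.$$
The last arrow is injective, because in characteristic zero every
derivation $k(W)\to K$ extends to $K$. So $\sigma[\xi]$ already vanishes in
$\Omega_W\otimes k(\xi)$.
\end{proof}

\subsection{Conclusions}

\begin{prop}\label{comp}
Assume~\textup{(\ref{hyp})}. There are finitely many prime cycles $V$ on
$X$, and integers $m_V>0$, such that
$$[\CC]=\sum_Vm_V[\Lambda_V]\qquad\text{and}\qquad
\cyc_X=\sum_V(-1)^{\dim V}m_V\,V\,.$$
\end{prop}

\begin{proof}
Let $\CC'$ be an irreducible component of $\CC$ and $V$ the closure of its
image in $X$, both with the reduced structure. Choose a chart and a point
$\xi$ of $C_{U/M}$ over the generic point of $\CC'$. The variety $W$ of
Lemma~\ref{key} is then a component of $V\times_XU$, so
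$\Omega_W\otimes k(\xi)=\Omega_V\otimes k(\xi)$. The lemma says that the
generic point of $\CC'$ lies in the kernel of
$\EE|_{V^\circ}\to\Omega_{V^\circ}$. Hence $\CC'\subset\Lambda_V$. Both
stacks are integral of dimension zero, so they are equal. This gives the
first formula.

Now let $U\subset M$ be as in Definition~\ref{nu}. The restriction of
$[\Lambda_V]$ to $U$ is $\sum_W[\Lambda_W]$, summed over the components $W$
of $V\times_XU$. The morphism $C_{U/M}\to\CC|_U$ is a torsor under a vector
bundle, so it induces a bijection on irreducible components and preserves
multiplicities. Thus $C_{U/M}$ has exactly one component for each pair
$(V,W)$, with multiplicity $m_V$ and image $W$. This is the second formula.
\end{proof}

\begin{thm}\label{final}
Let $X$ be a Deligne-Mumford stack with a perfect obstruction theory
satisfying~\textup{(\ref{hyp})}, for instance a symmetric one. Then
$$[X]^\vir=c_0^M(\cyc_X)\quad\text{in }A_0(X)\,.$$
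If $X$ is a proper scheme or a proper quasi-projective stack, then
$$\int_{[X]^\vir}1=\chi(X,\nu_X)\,.$$
\end{thm}

\begin{proof}
By Propositions~\ref{comp} and~\ref{nash},
$$[X]^\vir=\sum_Vm_V\,0^![\Lambda_V]
=\sum_V(-1)^{\dim V}m_V\,c_0^M(V)=c_0^M(\cyc_X)\,.$$
Since $c^M(\cyc_X)=c_\ast\nu_X$, the second claim follows from
Proposition~\ref{index}.
\end{proof}

\begin{rmk}
The Lagrangian property~\cite[Theorem~4.14]{Beh} can be read off
afterwards. Suppose that $\sigma$ is an isomorphism and that $X$ is closed
in a smooth $M$. Locally, lift $\Omega_M|_X\to\Omega_X\cong\ob$ to
$E_1^\vee$. This gives a smooth morphism $\Omega_M|_X\to\EE$. The preimage
of $\CC$ is Behrend's obstruction cone, and the preimage of $\Lambda_V$ is
the closure of the conormal bundle of $V^\circ$ in $M$. By
Proposition~\ref{comp}, the obstruction cone is a union of conormal
varieties.
\end{rmk}

\end{document}
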